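# Spectral reentrances and the oscillatory phase of sparse antagonistic random matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies show that the spectrum of a sparse antagonistic random matrix is indented near the real axis at low connectivity. The origin of this reentrance, which makes the leading modes oscillatory, has been an open question. We prove that it occurs on Erdős–Rényi graphs, for a class of weights that includes the uniform one, and we identify its mechanism. On an open interval of connectivities in $(1,e)$ the reentrance is complete: the number of eigenvalues beyond a vertical line diverges, while only a bounded number of them stay near the real axis. The oscillatory phase survives weak diagonal disorder and a Jacobian-like structure. We also show that the spectral support always contains a vertical strip, and equals it on an interval of connectivities above the percolation threshold. Hence the discontinuous transition line does not end at $c=1$, as had been conjectured.

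## 1 Introduction

The eigenvalues of largest real part govern how an interacting system leaves or approaches an equilibrium. When they are not real, the response oscillates. For dense random interactions the spectrum fills an ellipse, whose rightmost point is real.

Sparse predator–prey interactions behave differently. Mambuca, Cammarota and Neri [2] solved the cavity equations [4] numerically and found that, at small mean degree $c$, the boundary bends inwards near the real axis. Valigi, Neri and Cammarota [3] observed the same effect with diagonal disorder and in Jacobian-like matrices.

Giammanco, Valigi and Cammarota [1] then used Population Dynamics to map five phases in the plane of connectivity $c$ and disorder $d$. They left three issues open:

- the origin of the reentrance;
- the end point of the discontinuous transition line, which they expected at $c=1$ although their data approach $d=0$ earlier;
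- the support at strong disorder, which their algorithm underestimates.

Existing analytical results concern other regimes. Baron [5] expands the boundary in $1/c$. Coste and Zhu [6] determine the spectral edge of directed Erdős–Rényi graphs, whose limiting spectrum is rotation invariant. To our knowledge, the reentrance has not been derived even within the cavity method.

Here we prove it, both for the cavity criterion and for the matrices themselves. We also show that the conjectured end point is incorrect, and find the support at strong disorder. No numerical input is used.

Section 2 defines the ensembles and Section 3 presents the tools. Section 4 contains the main results, and Section 5 discusses their scope. The technical proofs are in Appendices A–D.

## 2 Random matrix models

Let $\mathcal G$ be the Erdős–Rényi graph on $N$ vertices with edge probability $c/N$, where $c>1$. Independently on each edge, set $(A_{ij},A_{ji})=\pm(u,-l)$ with a fair sign. All other entries of $A$ vanish.

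The magnitudes $u,l$ are independent with a common density. Throughout, this density is supported in $[0,\delta]$, bounded above, and bounded away from zero on some interval $[0,l_0]$. The uniform density on $[0,\sqrt3]$ used in [1,2] qualifies. Write
$$w=ul,\qquad r=u/l,\qquad m(\sigma)=\mathbb E\,r^\sigma .$$
Given $w$, the variable $\log r$ is symmetric. The function $m$ increases strictly from $1$ to $\infty$ on $[0,1)$.

Let the $\theta_i$ be independent and uniform on $[-d,d]$.

### 2.1 Interaction-like matrices

Here $M=A+\operatorname{diag}(\theta_i)$, and we put $\zeta_i=z-\theta_i$.

### 2.2 Jacobian-like matrices

Here $J=\operatorname{diag}(1-\theta_i)(A-\mathbf 1)$ with $d<1$. We study the centred matrix $M=J+\mathbf 1$ and put $\zeta_i=(z-\theta_i)/(1-\theta_i)$.

In both ensembles the eigenvalues of $M$ are the zeros of $\det(Z-A)$, where $Z=\operatorname{diag}(\zeta_i)$. We write $\mathcal N(S)$ for their number in a set $S$. *Tight* means bounded in probability as $N\to\infty$. Constants $C$ may change from line to line.

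## 3 Method for locating the spectrum

### 3.1 The cavity equations and their stability exponent

For $\Re z>d$, set
$$\kappa=(\Re z-d)/2,\qquad K=1+\delta^2/\kappa^2,\qquad \mathbb D=\{g:\Re g\ge0,\ |g|\le1/\kappa\}.$$
On the Poisson($c$) tree, the trivial cavity solution and its perturbation satisfy
$$g=\frac1{\zeta+\sum_kw_kg_k},\qquad h=|g|^2\sum_ku_k^2h_k, \tag{1}$$
where $k$ runs over children. These are the equations of [1], up to a sign and a rescaling by the abundances. Since $\Re\zeta\ge\kappa$, the first equation preserves $\mathbb D$.

The matching polynomial $\mu(\mathcal G)$ is the sum over matchings, with weight $w$ for each matched edge and $\zeta$ for each uncovered vertex. It obeys the same recursion:
$$\frac{\mu(\mathcal G)}{\mu(\mathcal G-i)}=\zeta_i+\sum_{k\sim i}w_{ik}\frac{\mu(\mathcal G-i-k)}{\mu(\mathcal G-i)}. \tag{2}$$
Thus $\mu\ne0$ and $\mu(\mathcal G-i)/\mu(\mathcal G)\in\mathbb D$, as in Heilmann and Lieb [7]. In particular, deleting an edge changes $|\mu|$ by a factor in $[1/K,K]$.

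A sum over descending paths of length $n$ has expectation $c^n$ times an expectation over a *chain*. The sites of the chain carry independent triples $(V_i,u_i,l_i)$. Here $V_i$ is $\zeta_i$ plus the contribution of the side branches, and has the law of $1/g$.

Let $D_n$ be the matching polynomial of the chain, with site weights $V_i$ and weight $w_i$ on the edge $(i,i+1)$. Define
$$W_n=\frac{u_1\cdots u_n}{D_n},\qquad \varphi_n(s,z)=\frac1n\log\big(c^n\,\mathbb E|W_n|^s\big).$$
Let $W_n^+$ and $W_n^-$ be the supremum and infimum of $\prod_{i\le n}|g_i|u_i$ along the path, over all boundary values from $\mathbb D$ at depth $n$.

**Lemma 1.**

(a) On trees of at most exponential growth, the effect on $g$ of the boundary values at depth $n$ tends to zero, uniformly for $\kappa$ bounded below.

(b) The limit $\varphi=\lim\varphi_n$ exists and is continuous in $(s,z,c,d)$. It satisfies $\varphi\le\log c+s\log(\delta/\kappa)$. For real $z$, $\varphi_n\ge\varphi$.

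(c) Replacing $|W_n|$ by $W_n^\pm$ gives the same limit, uniformly for $s\in[0,2]$.

(d) Suppose $\varphi(s,z)>0$ on $[0,2]$. Then there is $\pi_0>0$ such that, along a sequence of depths $n$, at least $k_n$ paths have $W_n^-\ge\omega_n$ with probability at least $\pi_0$. Here $k_n\to\infty$ and $k_n\omega_n^2\to\infty$.

Put
$$F(z)=F_c(z)=\min_{0\le s\le2}\varphi(s,z).$$
We call $z$ *stable* if $F(z)<0$ and *unstable* if $F(z)>0$.

This is the stability criterion of [1,2]. Indeed, $n$ iterations of (1) from $h=1$ give $\sum_{\rm paths}\prod|g_i|^2u_i^2$. At a stable point, a moment of order $s/2$ of this sum decays exponentially. At an unstable point the sum is unbounded with positive probability. The minimisation over $s$ is familiar from localisation and directed polymers on trees [8,9].

### 3.2 From the tree to finite matrices

**Proposition 2.**

(a) Let $\Omega$ be the component of the stable set containing all $z$ of large real part. Then $\mathcal N(S)$ is tight for compact $S\subset\Omega$. Moreover, $\sup_N\mathbb P(\mathcal N\{\Re z\ge R\}>0)\to0$ as $R\to\infty$.

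(b) If $z_0$ is unstable and $d<x_1<\Re z_0$, then $\mathcal N\{\Re z>x_1\}\to\infty$ in probability.

### 3.3 Behaviour at the origin

The key estimate says that the real axis cannot lose stability first at the origin.

**Proposition 3.** Let $d=0$.

(a) $F_e(x)>0$ for all small $x>0$.

(b) Suppose $c_n\to c\in(1,e)$, $x_n\downarrow0$ and $F_{c_n}(x_n)\ge0$. Then $F_c(x)>0$ for all small $x>0$.

The mechanism is as follows. A leaf adds a potential $w/x$ to its neighbour, so at $x=0$ only paths obeying a parity constraint transmit a perturbation. At $x>0$ a path can switch parity, with weight of order $x^s$. We show that these extra paths outweigh the damping that $x$ introduces.

## 4 Main results/Phase diagram

Say that the spectrum is *reentrant at level* $x_1>d$ if, for some $y_1>0$,
$$\mathcal N\{\Re z>x_1\}\to\infty\ \text{in probability},\qquad \mathcal N\{\Re z>x_1,\ |\Im z|<y_1\}\ \text{is tight}.$$
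All but a bounded number of the modes beyond $x_1$ then have frequency at least $y_1$.

**Theorem 4 (oscillatory phase).** There are $1<c_-<c_*<e$ and a non-real $z_0$ with $\Re z_0>0$ such that:

(a) For $d=0$ and $c_-<c<c_*$, the whole positive real axis is stable and $z_0$ is unstable. The spectrum is reentrant at every level $x_1\in(0,\Re z_0)$.

(b) In both ensembles, the spectrum is reentrant at one fixed level for all $(c,d)$ sufficiently close to $(c_*,0)$.

**Theorem 5 (strip phase).** The support of every limit point of the spectral distribution contains the strip $|\Re z|\le d$. It equals the strip, and $F<0$ throughout $\Re z>d$, in each of these cases:

(a) in both ensembles, for $d\le1/2$ and $1<c<c_0$, where $c_0>1$ depends only on the weight density;

(b) in the Interaction-like ensemble, for $d>2\delta c^2$.

Theorem 5 is proved in Appendix C.

*Proof of Theorem 4.* Take $d=0$ and define
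$$c_*=\inf\{c>1:\ F_c(x)\ge0\text{ for some }x>0\}.$$
Theorem 5(a), Proposition 3(a) and continuity give $1<c_*<e$. Continuity also gives $F_{c_*}\le0$ on $(0,\infty)$.

Choose $c_n\to c_*$ and $x_n>0$ with $F_{c_n}(x_n)\ge0$. The $x_n$ are bounded by Lemma 1(b). They stay away from zero by Proposition 3(b). Hence $F_{c_*}$ has a largest positive zero $x_0$.

Fix $c=c_*$ and let $s_n$ minimise $\varphi_n(\cdot,x_0)$ on $[0,2]$. Let $\mathbb E_n$ be the expectation tilted by $W_n(x_0)^{s_n}$, and set
$$H_n(z)=\frac1n\mathbb E_n\log|W_n(z)|.$$
This function is harmonic on $\Re z>0$ and is at most $\log(\delta/\kappa)$. By convexity,
$$H_n(x_0)=\partial_s\varphi_n(s_n,x_0)\ge\partial_s\varphi_n(0,x_0)\ge\mathbb E\log(u/V)-\log K.$$
By Harnack's inequality, a subsequence converges to a harmonic function $H$. It is not constant, because it tends to $-\infty$ as $\Re z\to\infty$.

Jensen's inequality gives
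$$\varphi_n(s,z)\ge\varphi_n(s_n,x_0)+sH_n(z)-s_nH_n(x_0).$$
Minimality of $s_n$ gives $(s-s_n)H_n(x_0)\ge0$, and $\varphi_n(s_n,x_0)\to0$. Therefore
$$\varphi(s,z)\ge s\,[H(z)-H(x_0)]\qquad(0\le s\le2).$$
Since $\varphi(0,z)=\log c>0$, every $z$ with $H(z)>H(x_0)$ is unstable.

No real point is unstable, so $x_0$ maximises $H$ on the real axis and $\partial_xH(x_0)=0$. If $H\le H(x_0)$ held throughout $\Re z>x_0$, Hopf's lemma would give $\partial_xH(x_0)<0$. So there is an unstable point $z_0$ with $\Re z_0>x_0$, and it is not real.

The point $z_0$ stays unstable for $c$ slightly below $c_*$, where the whole positive axis is stable. For each $x_1>0$, a thin half-strip around $[x_1,\infty)$ then lies in $\Omega$. Proposition 2 gives (a).

For (b), fix $x_1\in(x_0,\Re z_0)$. Stability of $[x_1,\infty)$ and instability of $z_0$ persist near $(c_*,0)$, by Lemma 1(b) and compactness. Apply Proposition 2 again. ∎

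## 5 Discussion

The reentrance has two causes. Leaves force the least stable point of the real axis to lie away from the origin. The maximum principle then forces some point off the axis to be less stable still. This is consistent with the absence of reentrances on random regular graphs [2], which have no leaves.

Theorem 5 changes the diagram of [1] in two ways.

- For $1<c<c_0$ the support does not extend beyond the strip at any $d\le1/2$, and it has zero width at $d=0$. The discontinuous line therefore cannot continue down to $c=1$. Its early approach to $d=0$ in [1] need not be a numerical artefact.
- The real segment $[-d,d]$ never protrudes from the exact support. The observed spike is a feature of the density inside the strip.

Several questions remain. We do not compute $c_0$ or $c_*$, and we do not show that the oscillatory phase covers the whole range seen numerically. We prove that the number of oscillatory leading modes diverges, but not that it is proportional to $N$. Finally, a bounded number of real outliers is allowed, and one of them may lead; such outliers are observed in [2].

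## A Properties of the stability exponent

*Proof of Lemma 1.* (a) Add $t$ to every $\zeta$. The root values for two boundary conditions are holomorphic and bounded by $2/\kappa$ on $\Re t>-\kappa/2$. For real $t>0$, they differ by at most $(2/\kappa)(\delta/t)^{2n}$ times the size of generation $n$. This tends to zero for large $t$. Vitali's theorem gives convergence at $t=0$, along any sequence of parameters and boundary values.

It follows that $g$ is holomorphic in $z$ and that its law is continuous in $(z,c,d)$.

(b) Cutting an edge shows that $n\varphi_n$ is additive up to $s\log K$. Hence $|\varphi_n-\varphi|\le s\log K/n$. Each $\varphi_n$ is continuous, since $0<|W_n|\le(\delta/\kappa)^n$. For real $z$, cutting an edge decreases $D_n$, so $n\varphi_n$ is subadditive.

(c) Let $O_i$ be the oscillation of $V_i$ over boundary values. Changing one $V_i$ at a time gives
$$\Pi^{-1}\le W_n^\pm/|W_n|\le\Pi,\qquad \Pi=K\prod_i(1+O_i/\kappa).$$
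The $O_i$ are independent and bounded by a constant times a Poisson variable. They tend to zero in probability as $n-i\to\infty$. So every fixed moment of $\Pi$ is $e^{o(n)}$. Apply Hölder's inequality with an exponent tending to one.

(d) Choose $L$ such that $\Lambda(s)=\log(c^L\mathbb E(W_L^-)^s)$ is positive on $[0,2]$. Take $s$ slightly below a minimiser of $\Lambda(s)/s$ on $(0,2]$. By strict convexity, $I=\Lambda(s)-s\Lambda'(s)$ satisfies $I>0$ and $I+2\Lambda'(s)>0$.

The weights $W^-$ are supermultiplicative over independent blocks of length $L$. By Cramér's theorem there are $j$ and $\omega$ with the following property. The mean number $\bar k$ of $j$-block paths whose block weights have product at least $\omega$ satisfies $\bar k>1$ and $\bar k\omega^2>1$. These paths generate a supercritical Galton–Watson process of finite variance. The second moment method finishes the proof. ∎

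## B Excluding a first instability at the origin

Here $d=0$, $0<x\le1$, $c\le e$ and $\sigma=s/2$.

### B.1 Leaf removal

Put $a(x)=x/g$ and $b(x)=1/(xg)$. Then $a(x)=x^2b(x)$ and
$$a(x)=x^2+\sum_k\frac{w_k}{b_k(x)},\qquad b(x)=1+\sum_k\frac{w_k}{a_k(x)}.$$
By induction on depth, $a(x)\downarrow a$ and $b(x)\uparrow b$ as $x\downarrow0$. This limit is the one used to study zero modes in [13,14].

Starting from the leaves, call a vertex *free* if all its children are blocked, and *blocked* if some child is free. For $c\le e$, almost surely every vertex is labelled, and the root is free with probability $q=e^{-cq}$ [12]. Note that $cq<1$ for $c<e$, and $cq=1$ at $c=e$.

Free vertices have $a=0$ and $b<\infty$. Blocked vertices have $a>0$ and $b=\infty$. Thus $\eta=\eta(\vartheta):=\mathbb P(a<\vartheta)$ decreases to $q$ as $\vartheta\downarrow0$.

**Lemma 6.** If $(c_n,x_n)\to(c,0)$, the law of $(a(x_n),1/b(x_n))$ converges to that of $(a,1/b)$. If $0<\alpha<1$ and $cq\,m(\alpha)<1$, then
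$$\mathbb E[a^{-\alpha};\text{blocked}]+\mathbb E[b^\alpha;\text{free}]<\infty,\qquad \mathbb E[1-a/a(x);\text{blocked}]\le Cx^{2\alpha}.$$

*Proof.* We use repeatedly that removing one child from a Poisson tree leaves an independent Poisson tree.

*Moments.* Let $m_1,m_2$ be the two moments evaluated at $x>0$, where they are finite. If the root is blocked and $a(x)<\vartheta$, then some free child $k$ gives $a(x)\ge w_k/b_k(x)$, and the other children contribute less than $\vartheta$. Hence
$$m_1\le\vartheta^{-\alpha}+c\eta\,\mathbb E[w^{-\alpha}]\,m_2,\qquad m_2\le1+cq\,\mathbb E[w^\alpha]\,m_1.$$
For small $\vartheta$ we have $c^2q\eta\,m(\alpha)^2<1$, so both are bounded uniformly in $x$.

*Convergence.* Let $\nu=1-\min(2,\#\text{free children})$. Multiply the identity $1=1/b(x)+\sum_kw_kgg_k$ by $\nu$ and take expectations.

An edge term has weight $w/(VV'+w)$, where $V,V'$ belong to the two independent trees that the edge joins. This weight is symmetric in the two trees. In the joined tree, the values of $\nu$ at the two endpoints sum to zero unless both trees are blocked, in which case the sum lies in $[-2,0]$. Symmetrising gives
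$$0\le\mathbb E\frac1{b(x)}-\mathbb E\nu\le2\,\mathbb E\Big[1\wedge\frac{x^2}a;\ a>0\Big]+c\,\mathbb E\Big[1\wedge\frac{\delta^2x^2}{aa'};\ aa'>0\Big]. \tag{B1}$$
So $\mathbb E[1/b]=\mathbb E\nu=2q+cq^2-1$, which is continuous in $c$. By Dini's theorem, $\mathbb E[1/b(x)-1/b]\to0$ uniformly in $c\in[1,e]$. The same follows for $\mathbb E[a(x)-a]$, which proves the convergence in law. The moment bound also makes (B1) of order $x^{2\alpha}$.

*Relative error.* Put $e_1=\mathbb E[1-a/a(x);\text{blocked}]$ and $e_2=\mathbb E[1-b(x)/b;\text{free}]$. The recursion for $b$ gives $e_2\le cq\,e_1$. Also,
$$a(x)-a\le x^2\Big(1+\sum_{k\text{ blocked}}\frac{w_k}{a_k}\Big)+\sum_{k\text{ free}}w_k\Big(\frac1{b_k(x)}-\frac1{b_k}\Big).$$
The first bracket is independent of $a$ and has a finite moment of order $\alpha$. It contributes $O(x^{2\alpha})$ to $e_1$.

A term of the last sum, divided by $a(x)$, is at most $1-b_k(x)/b_k$. Use this bound when the other children contribute less than $\vartheta$ to $a$, and use (B1) otherwise. Then $e_1\le Cx^{2\alpha}+c\eta\,e_2$. Since $c^2q\eta<1$, the claim follows. ∎

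### B.2 Pinned chains and renewal

A chain is *alternating* if its length is even and its even sites are free. Every matching of it leaves equally many odd and even sites uncovered. So $D_{2n}$ can be computed with site weights $a_1(x),b_2(x),a_3(x),\dots$, and $W_{2n}$ converges to a positive limit $X$ as $x\downarrow0$.

A *pin* is a site with $a\ge\vartheta$. A *pinned* chain is an alternating chain that starts with a pin. The *$s$-mass* of a set $\mathcal C$ of alternating chains is
$$\sum_nc^{2n}\,\mathbb E[X^s;\ \text{the chain of length }2n\text{ lies in }\mathcal C].$$

Both $W$ and $X$ are submultiplicative under concatenation. If the second chain is pinned, the product of the two weights exceeds the joint weight by a factor of at most $K_\vartheta=1+\delta^2/\vartheta$. Indeed, the two cavity values at the junction are at most $1/x$ and $x/\vartheta$. By prepending a pinned pair, we see that whether the pinned chains have infinite mass does not depend on $\vartheta$.

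Multiplying the terms of $D_n$ that use all odd edges and all even edges gives $D_n^2\ge V_1V_n\prod_{i<n}w_i$. Hence every chain satisfies
$$W_n^2\le\frac{\delta^2}{a_1(x)}\prod_{i\le n}r_i. \tag{B2}$$

A *code* is a set of chains whose concatenations decompose uniquely. Call $s$ *robust* if $\varphi(s',x)>0$ for all $s'\in[0,2]$ near $s$ and all small $x$. We use the following rule.

**Renewal rule.** If a code of pinned chains has $s$-mass greater than $K_\vartheta^2$, then $s$ is robust.

Indeed, by Fatou's lemma the inequality persists at $(s',x)$. Different concatenations are disjoint events. So $c^n\mathbb EW_n^{s'}$ dominates a renewal sequence whose step weights sum to more than one, and such a sequence grows exponentially.

### B.3 Long excursions

Let $\Gamma(s)=cq\,m(s/2)$, and define $s_1\in[0,2)$ by $\Gamma(s_1)=1$. An *excursion* is a pinned chain in which all sites after the first are free. Excursions form a code.

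**Lemma 7.** Let $c<e$, $s_1\le s'\le s\le2$ and $s'<2$. The excursions longer than $2k$ have $s$-mass at least $\Gamma(s')^{2k}/(C\sqrt k)$.

*Proof.* Put $S_j=\sum_{i\le j}\log(w_{2i}/w_{2i-1})$. An excursion of length $2n$ has
$$X=\frac{e^{S_n/2}}{1+a_1Q_n}\prod_ir_i^{1/2},\qquad Q_n=\sum_{j\le n}\frac{b_{2j}}{w_{2j-1}}e^{S_{j-1}}.$$
Use $\mathbb E[r^{s/2}\mid w]\ge\mathbb E[r^{s'/2}\mid w]$ and tilt every edge by $r^{s'/2}$. Then $S$ is a symmetric walk whose continuous increments have an exponential moment.

Let $T$ be its first positive time. The standard estimates [16], for $y\ge0$ and $\epsilon>0$, are
$$\mathbb P(T>k)\asymp k^{-1/2},\qquad \mathbb P_{-y}(T>k)\le \frac{C(1+y)}{\sqrt k},\qquad \mathbb E[e^{\epsilon S_j};T>j]\le \frac{C_\epsilon}{j^{3/2}}.$$
For small $\epsilon$, bound $Q_T^\epsilon$ term by term, using Lemma 6 for the $b_{2j}$. On $\{T>k\}$, term $j$ contributes at most $Cj^{-3/2}k^{-1/2}$ if $j\le k/2$, and at most $Cj^{-3/2}$ otherwise. Thus $\mathbb E[Q_T^\epsilon\mid T>k]\le C$.

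Now keep only the excursions with $n=T$, for which $e^{S_n/2}\ge1$. ∎

Consequently every $s\in(s_1,2]$ is robust.

*Proof of Proposition 3(a).* Let $c=e$, $0<s'\le s$ and $s'<2$. Restrict the free sites to $b\le b_0$, with $c\,\mathbb P(b\le b_0)\,m(s'/2)>1$. The proof above then needs no moment of $b$, and shows that $s$ is robust.

For $s=0$, use the code of all pinned chains of length $2n$. Its mass is proportional to $(c^2q)^n=e^n$. Compactness of $[0,2]$ concludes. ∎

### B.4 Proof of Proposition 3(b)

**Step 1: for $0<s<s_1$, the pinned chains have infinite mass.**

Choose a continuity point $\vartheta$ of the law of $a$ with $c\eta\,m(\sigma)<1$. At $(c_n,x_n)$, let $Z_j$ be the sum $\sum_kc_n^k\mathbb EW_k^s$ restricted to chains in which exactly $j$ sites, including the first, have $a(x_n)\ge\vartheta$.

By (B2), $Z_1$ is finite, and so is the sum over chains with no such site. Also $Z_{i+j}\le Z_iZ_j$. If some $Z_j$ were below one, the unrestricted sum would converge. This contradicts $\varphi_k\ge\varphi\ge0$. So $Z_j\ge1$ for all $j$.

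Let $n\to\infty$. A chain counted in $Z_j$ has diverging $D$ if its length is odd or an even site is blocked. Lemma 6 and dominated convergence, using (B2), show that the pinned chains with $j$ pins have mass at least one. Sum over $j$.

**Step 2: $s_1$ is robust.**

Let $s=s_1-\epsilon$ and $k=\lceil\epsilon^{-3/2}\rceil$. By Lemma 6 and convexity of $\log\Gamma$, a threshold $\vartheta_\epsilon=\epsilon^{C}$ gives $c\,\eta(\vartheta_\epsilon)m(\sigma)\le e^{-\gamma\epsilon}$ for a fixed $\gamma>0$.

Cut the $\vartheta_\epsilon$-pinned chains before each pin. By (B2), the pieces longer than $2k$ have total mass
$$\ell\le C\epsilon^{-C}e^{-2\gamma\epsilon k}.$$
The chains made only of shorter pieces, including the empty chain, have mass at least $1/\ell$. Otherwise a geometric series would contradict Step 1.

Now fix $\vartheta$, independent of $\epsilon$, with $c\eta<1$. Let $\mathcal S$ be the set of $\vartheta$-pinned chains with no $2k$ consecutive free sites. Prepending a pinned pair to the chains above costs only a power of $\epsilon$. So $\mathcal S$ has $s$-mass at least $1/\epsilon$ for small $\epsilon$.

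Let $\tilde Z_j(s)$ be the mass of the chains in $\mathcal S$ with $j$ pins. Then
$$\sum_{j\le\lceil1/\epsilon\rceil}\tilde Z_j(s)\ge\frac1{2\epsilon}.$$
This is clear if all the terms are at least $1/2$. If one is smaller, submultiplicativity bounds the whole series by twice this partial sum.

Since $c\eta<1$, we have $\tilde Z_j(0)\le C^j$. Hölder's inequality between the exponents $0$ and $s_1$ loses only a factor $(C^{1/\epsilon})^{\epsilon/s_1}$, which is constant. So $\mathcal S$ has $s_1$-mass at least $1/(C\epsilon)$.

Consider the chains consisting of a member of $\mathcal S$ followed by an excursion longer than $2k$. They form a code, because the long free runs mark their ends. By Lemma 7, its $s_1$-mass is at least $\epsilon^{-1}k^{-1/2}/C\asymp\epsilon^{-1/4}$. The renewal rule applies for small $\epsilon$.

By compactness there is now $s_2<s_1$ such that $\varphi(s,x)>0$ on $[s_2,2]$ for all small $x$. It remains to treat $0<s\le s_2$. All constants below are uniform in this range.

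**Step 3: the damping is smaller than $x^s$.**

Let $\chi=1+\sum_{n\ge1}c^{2n}\mathbb E[W_{2n}(x)^s;\text{alternating}]$. We claim that, for some fixed $\epsilon>0$,
$$\chi\ge x^{-s-2\epsilon}/C. \tag{B3}$$
The argument is modelled on the susceptibility bound of Aizenman and Newman [15]. We may assume $\chi<\infty$. Fix $\vartheta$ with $c\eta\,m(s_2/2)<1$. Put $\beta=\sigma+\epsilon$, with $\epsilon$ so small that Lemma 6 applies to $s_2/2+\epsilon$.

Let $R(y)$ be the mass of nonempty alternating chains with modified site weights: $y$ at the first site, $a_i(x)$ at the other odd sites, and $b_i$ at the even sites. Then $R(y)$ decreases in $y$ and $y^sR(y)$ increases. We first show that
$$R(y)\le C\chi\,(1+x^2/y)^\sigma. \tag{B4}$$
Since $b\ge b(x)$, we have $\chi\ge\mathbb ER(a(x))$. With probability bounded below, $a(x)\le Cx^2$. This proves (B4) for $y\ge x^2$.

For $y=x^2/t$ with $t>1$, write $D=yD_{[2,2n]}+u_1l_1D_{[3,2n]}$.

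- On $l_1\le l_0/t$, the substitution $l_1\mapsto tl_1$ bounds the contribution by $Ct^{s-1}R(x^2)$.
- On $l_1>l_0/t$, dropping the first term of $D$ bounds it by $C\chi\,\mathbb E[l^{-s};l>l_0/t]\le C\chi t^\sigma$.

As $s-1\le\sigma$, (B4) follows.

Now take a pinned chain at $x=0$. Replace $a_i$ by $a_i(x)$ at the odd sites other than the first, from right to left. When site $2j+1$ is changed, the first $2j$ sites contribute their own factor $X^s$ and add
$$y=w_{2j}D_{2j-1}/D_{2j}$$
to the weight of that site. The loss, summed over all right-hand parts, is $X^s$ times
$$\mathbb E\big[R(a+y)-R(a(x)+y)\big]\le2\,\mathbb E\Big[R(a+y)\frac{a(x)-a}{a(x)+y}\Big]\le C\chi\,x^{2\beta}(1+y^{-\beta}). \tag{B5}$$
The last step uses (B4) and Lemma 6. At a free site the fraction is at most $1\wedge(x^2b/y)$. At a blocked site it is at most $1-a/a(x)$.

To sum (B5) over left-hand parts, cut each one before its last pin. Discarding what precedes that pin only decreases $y$. For the remaining piece, of length $2j$, we have
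$$X^2\le C\prod r_i,\qquad \frac{X^2}y\le \frac1\vartheta\prod r_i,\qquad \frac1y\le C\prod_{i\le j}\Big(1+\frac{b_{2i}+\delta^2}{w_{2i}}\Big).$$
The first bound is (B2). The second follows from $D_{2j}D_{2j-1}\ge a_1\prod_{i<2j}w_i$. The third follows from the recursion $w_{2i}/y_i=b_{2i}+w_{2i-1}/(a_{2i-1}+y_{i-1})$.

Write $X^sy^{-\beta}=(X^2/y)^\sigma y^{-\epsilon}$. Each pair of sites after the first then contributes at most
$$c^2\eta\,m(\sigma)\,\mathbb E\Big[r^\sigma\Big(1+\frac{b+\delta^2}w\Big)^\epsilon;\ \text{free}\Big].$$
As $\epsilon\to0$ this tends to $c^2q\eta\,m(\sigma)^2<1$. So, for small $\epsilon$, the sum over last pieces is bounded.

Let $P_n<\infty$ be the mass of pinned chains of length at most $2n$. After all replacements their mass is at most $R(\vartheta)\le C\chi$. We have shown that
$$P_n\le C\chi+C\chi\,x^{2\beta}(1+P_n).$$
By Step 1, $P_n\to\infty$. Dividing by $P_n$ gives (B3).

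**Step 4: parity switches gain $x^s$.**

Consider words made of an alternating chain, possibly empty, followed by one blocked site. They form a code. Indeed, blocked sites occupy odd positions in their word. So a blocked site other than the last ends a word exactly when the next blocked site is at odd distance.

By (2), removing the final site of a word divides $D$ by at most $V+2\delta^2/x$. This is at most $C(1+\deg)/x$, where $\deg$ counts the side branches of the site.

Hence $c^n\mathbb EW_n^s$ dominates a renewal sequence whose step weights sum to at least $x^s\chi/C$. By (B3) this is at least $x^{-2\epsilon}/C$, which exceeds one for small $x$. So $\varphi(s,x)>0$ on $(0,s_2]$. Finally, $\varphi(0,x)=\log c>0$. ∎

## C Locating the strip phase

*Proof of Theorem 5.* An isolated star whose $\theta_i$ are all equal has eigenvalues where $\zeta=\pm i\sqrt{\sum w}$. These are dense in the strip. Stars with parameters near any admissible values occur with positive density. So the support contains the strip.

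For the reverse inclusion it suffices, by Proposition 2(a), to prove $F<0$ on $\Re z>d$. The left half-plane is treated in the same way after changing the signs of $Z$ and $A$.

(b) We have $|g_i|\le1/(d-\theta_i)$. Hence $e^{\varphi(1/2,z)}\le c\sqrt{2\delta/d}<1$.

(a) Take $c\le2$. We use spectral averaging, as in the fractional moment method [17]. The density of $w$ is square integrable, so
$$\sup_{\xi\in\mathbb C}\mathbb E_w|\xi+wg|^{-1/4}\le C|g|^{-1/4}. \tag{C1}$$

*Large $|z|$.* Consider a vertex with $k$ children. Either all their values satisfy $|g_j|\le|\zeta|/(2k\delta^2)$, or (C1) applies to a child with a larger value. In both cases, averaging over the child edges gives $\mathbb E|g|^{1/4}\le C(k/|z|)^{1/4}$. Integrating successively from the root gives $e^{\varphi(1/4,z)}\le C|z|^{-1/4}$. So $F<0$ outside a fixed disc.

*Bounded $|z|$.* Call the edge $(2i,2i+1)$ of the chain a *gate* if $w_{2i}\le w_0$ and both endpoints carry a leaf. Gates occur independently, with probability at least some $\pi_1(w_0)>0$.

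Let $[i,j]$ be the stretch between two consecutive gates, and let $G$ be the resolvent of the chain $[i,n]$. Then
$$\prod_{k=i}^j|g_k|^2\prod_{k=i}^{j-1}w_k=|G_{ij}G_{ji}|=|G_{ii}|\,\big|G_{jj}-G_{jj}^{(i)}\big|,$$
where the superscript removes site $i$. Apply (C1) to the leaves at $i$ and $j$. By the Cauchy–Schwarz and Jensen inequalities, this product has conditional moment of order $t$ at most $C_1^t$, for $t\le1/8$. The constant $C_1$ is uniform in $z$, $d$ and $w_0$.

Later stretches do not depend on these two leaves, so we can integrate stretch by stretch. The two end stretches are bounded by $2/\kappa^2$. With $w_0=1/(eC_1)$, each gate yields a net factor $e^{-t}$. Since $|W_n|^2=\prod r_i\prod|g_i|^2w_i$, Cauchy–Schwarz gives
$$\varphi(t,z)\le\log c+\tfrac12\log m(t)+\tfrac14\log\big(1-\pi_1(1-e^{-t})\big).$$
As $\log m(t)=O(t^2)$, this is negative for a small fixed $t$ and all $c$ close to one. ∎

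## D Counting the eigenvalues of finite matrices

### D.1 Stable points

*Proof of Proposition 2(a).* We prove tightness of a normalised characteristic polynomial, following the strategy of [10,11]. Expanding the determinant gives
$$f(z):=\frac{\det(Z-A)}{\mu(\mathcal G)}=\sum_{\mathcal C}T_{\mathcal C},\qquad T_{\mathcal C}=\frac{\mu(\mathcal G-\mathcal C)}{\mu(\mathcal G)}\prod_{\gamma\in\mathcal C}(-A_\gamma-A_{\gamma^{-1}}).$$
Here $\mathcal C$ ranges over families of disjoint cycles, and $A_\gamma$ is the product of the entries along $\gamma$. The terms are distinct monomials in the edge signs, hence orthogonal, as in [18].

We have $|f-1|\le\prod_\gamma(1+2(\delta/\kappa)^{|\gamma|})-1$. There are at most $c^n/2n$ cycles of length $n$ on average. So $|f-1|\le1/2$ on $\Re z\ge R$ with probability tending to one as $R\to\infty$, uniformly in $N$.

This proves the second assertion, and shows that no limit of $f$ on $\Omega$ vanishes identically. By the theorems of Montel and Hurwitz, it remains to prove that $\sup|f|$ is tight on a small disc around each stable point. Fix a rational $s\in(0,2)$ with $\varphi(s,z)<0$ there.

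*Families of total length $k\le\epsilon N$.* By Lemma 1(c), choose $L$, $p>1$ and $\omega,\gamma_0>0$ such that
$$c^L\,\|\max(W_L^+,\omega)^s\|_p\le e^{-2\gamma_0L}$$
on a small disc. Condition on a given family being present. Generate its neighbourhood from $k$ independent Poisson trees of depth $L$, with mean $c+o(1)$ and uniform vertex labels [21]. Call a root *bad* if a label in its tree is repeated anywhere in the forest.

Given the forest size $t$, the number of bad roots is dominated by twice a $\mathrm{Bin}(t,t/N)$ variable. Tree sizes have exponential moments. Splitting according to whether $t\le Ck$ therefore gives $\mathbb E\,\Lambda^{\#\text{bad}}\le2e^{\gamma_0k/2}$ for any fixed $\Lambda$, provided $\epsilon$ is small.

Write $\mu(\mathcal G-\mathcal C)/\mu(\mathcal G)$ as a product by removing the vertices in cyclic order. Split each cycle into blocks of length $L$, setting aside its first vertex and fewer than $L$ others. By (2), a block without bad roots contributes at most $W_L^+$. Any block contributes at most $(\delta/\kappa)^L$.

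By Hölder's inequality, a family of $j$ oriented cycles has conditional moment of order $s$ at most $2C^jc^{-k}e^{-\gamma_0k}$. Summing over families,
$$\mathbb E\Big|\sum_{|\mathcal C|\le\epsilon N}T_{\mathcal C}\Big|^s\le\mathbb E\sum_{|\mathcal C|\le\epsilon N}|T_{\mathcal C}|^s\le2\exp\Big(C\sum_ne^{-\gamma_0n}\Big).$$
By subharmonicity, the supremum of this part on a smaller disc is tight.

*Longer families.* Solve (1) on the universal cover of $\mathcal G$. This gives cavity values $g_j^{(i)}$ and full values $g_i$, which do not depend on the signs. Put $t_{ij}=A_{ij}g_j^{(i)}$, and define the non-backtracking matrix by $B_{ij,jk}=t_{jk}$ for $k\ne i$.

The weighted Ihara formula [19, Theorem 2] states that $\det(1-B)=\det Q\prod_{\text{edges}}(1-t_{ij}t_{ji})$, where
$$Q_{ii}=1+\sum_j\frac{t_{ij}t_{ji}}{1-t_{ij}t_{ji}},\qquad Q_{ij}=-\frac{t_{ij}}{1-t_{ij}t_{ji}}.$$
For our weights $Q=(Z-A)\operatorname{diag}(g_i)$. As in [20], this gives
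$$\det(Z-A)=\mu_B\det(1-B),\qquad \mu_B^{-1}=\prod_ig_i\prod_{\text{edges}}\big(1+w_{ij}g_i^{(j)}g_j^{(i)}\big).$$

Multiply all $w$ by $\tau\in[0,1]$. At $\tau=0$ we have $\mu=\mu_B$. Their logarithmic derivatives in $\tau$ are $\sum w_{ij}\mu(\mathcal G-i-j)/\mu(\mathcal G)$ and $\sum w_{ij}g_ig_j^{(i)}$, because $\mu_B$ is stationary in the cavity values. Lemma 1(a) therefore gives $|\mu_B/\mu|=e^{o(N)}$ in probability, locally uniformly in $z$.

Choose $t_0>1$ with $s\log t_0+\varphi<0$, and $\ell$ such that $n=s\ell$ is an integer. We use two bounds, the second over the eigenvalues $\lambda$ of $B$:
$$\log\Big|(1-\lambda)e^{\sum_{k<n}\lambda^k/k}\Big|\le n|\lambda|^n,\qquad \sum_\lambda|\lambda|^{s\ell}\le\sum_{e,e'}|(B^\ell)_{ee'}|^s.$$
The second follows from Weyl's inequality and $s\le2$. Traces of fixed powers of $B$ are $o(N)$, since short cycles are rare. Thus
$$\limsup_N\frac1N\,\mathbb E\max_{\text{signs},\,|t|\le t_0}\log^+|\det(1-tB)|\le Cn\,t_0^{s\ell}e^{\ell(\varphi+o(1))},$$
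which vanishes as $\ell\to\infty$. By subharmonicity, the maximum is $o(N)$ in probability, uniformly on a smaller disc.

Cauchy's estimate bounds the coefficient of $t^k$ by $e^{o(N)}t_0^{-k}$. That coefficient has degree at most $k$ in the signs. So, with high probability, the part of $f$ of degree above $\epsilon N$ has norm at most $e^{o(N)}t_0^{-\epsilon N}$ in $L^2$ of the signs. By subharmonicity it tends to zero locally uniformly in probability. ∎

### D.2 Unstable points

*Proof of Proposition 2(b).* Let $\mathbb H=\{\Re z>x_1\}$. Suppose that, along a subsequence, $\mathcal N(\mathbb H)\le m_0$ with probability bounded below.

The unstable set is open. Among $m_0+1$ disjoint discs in $\mathbb H$ with unstable centres, one is then free of eigenvalues. Passing to a further subsequence, we obtain a fixed disc with unstable centre $z$ such that the event
$$\mathcal E=\{\mathcal N(\mathbb H)\le m_0,\text{ and the disc contains no eigenvalue}\}$$
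has probability at least $p_0>0$.

Adding a fixed number of random edges changes the law of the model by $o(1)$ in total variation. So does replacing a fixed number of random vertices by isolated ones, because the number of isolated vertices is concentrated. Isolated vertices have no eigenvalues in $\mathbb H$. Hence $\mathbb P(\mathcal E)\ge p_0-o(1)$ also at size $N-j$, for each fixed $j$.

**Step 1: a local law.** Let $G=(Z-A)^{-1}$ at $z$. Call $A$ *$\epsilon$-good* if $|G_{ij}|\le\epsilon$ and $\operatorname{dist}(G_{ii},\mathbb D)\le\epsilon$ for all but a fraction $\epsilon$ of the pairs $(i,j)$. We show that this has probability at least $p_0-o(1)$.

Take a sample $A'$, with resolvent $G'$, and add $k$ random edges $(i,j)$ to form $A$. Let $\ell$ be a small multiple of $\log N$. With high probability, the balls of radius $\ell$ around their endpoints are disjoint trees in $A'$. Let $g_i$ be the root values of these trees, and put
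$$\rho=\frac{\det(Z-A')}{\det(Z-A)},\qquad\rho_0=\prod_{(i,j)}(1+w_{ij}g_ig_j)^{-1}.$$
Let $\Delta$ be any of the rational functions $\rho-\rho_0$, $\rho G'_{ij}$ and $\rho(G'_{ii}-g_i)$. Its poles in $\mathbb H$ are eigenvalues.

We have $\mathbb E\log^+|\Delta|\le C$ uniformly on $\overline{\mathbb H}$. To see this, regard $\det(Z-A)$ as a multi-affine polynomial in the magnitudes on the edges incident to the endpoints. Each of $\det(Z-A')$, $G'_{ij}\det(Z-A')$ and $\zeta_iG'_{ii}\det(Z-A')$ is, up to sign, a value or a first derivative of this polynomial. Since the density is bounded, $\mathbb E\log|\alpha+\beta u|\ge\log\max(|\alpha|,|\beta|)-C$. Iterating this compares the determinant with its largest coefficient, and gives the bound.

The maximal degree is $o(\log N)$ with high probability. So Neumann series give $|\Delta|\le C2^{-\ell}$ on $\Re z\ge R_N$, for some $R_N=o(\log N)$.

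Subtract from $\log|\Delta|$ the Poisson integral of $\log^+|\Delta|$ and the Green functions of its poles. The result is subharmonic and nonpositive on $\mathbb H$. By the three-lines theorem it is at most $-\ell/(CR_N)\to-\infty$ at $z$. On $\mathcal E$ the subtracted terms are tight at $z$. Thus $\Delta(z)\to0$ in probability on $\mathcal E$.

Since $|\rho_0|\ge K^{-k}$, all $k$ pairs then pass the test of goodness for $A'$. If $A'$ is not $\epsilon$-good, this has probability at most $(1-\epsilon)^k$. Letting $k\to\infty$ proves the claim.

**Step 2: contradiction with exchangeability.** Let $Y_i$ be the Euclidean norm of row $i$ of $G$. For independent uniform vertices $o,o_1,\dots,o_k$,
$$\mathbb P\big(Y_o>\max_jY_{o_j}\big)\le\frac1{k+1}. \tag{D1}$$

Fix a large depth $n$ from Lemma 1(d). Remove the set $U$ of vertices at distance less than $n$ from $o$. The remaining matrix is an independent sample of size $N-|U|$. Write $G'$ for its resolvent and $Y'$ for its row norms. The boundary vertices $v$ and the $o_j$ are asymptotically independent uniform vertices of it.

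Suppose this matrix is $\epsilon$-good. With probability tending to one as $\epsilon\to0$, $G'$ restricted to these vertices is within $O(\epsilon)$ of a diagonal matrix with entries in $\mathbb D$. Schur's formula then gives
$$Y_o\ge\Big\|\sum_vK_vG'_{v\cdot}\Big\|-O(\epsilon)\max_vY'_v,\qquad Y_{o_j}\le Y'_{o_j}+O(\epsilon)\big(1+\max_vY'_v\big).$$
Here $|K_v|=\prod|g_i|u_i\ge W_n^-$ along the path to $v$, and $K_v$ carries the independent sign of the last edge. The implied constants depend only on the ball.

Put $\Sigma^2=\sum_v|K_v|^2Y_v'^2$. Since $Y'_v\ge1/(|\zeta_v|+\delta\deg v)$, both errors are negligible compared with $\Sigma$ as $\epsilon\to0$. The following events occur with the stated successive conditional probabilities.

- With probability at least $\pi_0$, there are $k_n$ boundary vertices with $W_n^-\ge\omega_n$.
- With probability at least $p_0-o(1)$, the remaining matrix is $\epsilon$-good.
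- With probability at least $1/2$, a fraction at least $1/(2k)$ of all vertices satisfy $Y'\ge\max_jY'_{o_j}$.
- With probability at least $1/2$, at least $k_n/(4k)$ of the $k_n$ boundary vertices do so. For large $n$ this gives $\Sigma^2\ge8\max_jY_{o_j}'^2$.
- With probability at least $1/12$, $\|\sum_vK_vG'_{v\cdot}\|^2\ge\Sigma^2/2$. This is the Paley–Zygmund inequality for the signs.

Together they imply $Y_o>\max_jY_{o_j}$ for small $\epsilon$. So this event has probability at least $\pi_0p_0/50$, whatever $k$ is. This contradicts (D1) for large $k$. ∎
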